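\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\mil}{{\widehat X}}
\newcommand{\us}{{\underline s}}
\newcommand{\ut}{{\underline t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{\mathfrak n}
\newcommand{\reach}{\operatorname{reach}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\begin{document}

\title[A short proof of the rate $3/4$ for SDEs with discontinuous drift]
{A short proof of the rate $3/4$ for Milstein-type approximation of
systems of SDEs with a discontinuous drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $d$-dimensional stochastic differential equations (SDEs) whose
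drift coefficient jumps along a hypersurface of positive reach.
Rauh\"ogger~\cite{R25} showed that, under piecewise smoothness assumptions, a
transformed Milstein scheme for such an equation has $L_p$-error rate
$3/4-\delta$ for every $\delta>0$.

We give a short proof of this theorem, which moreover yields the optimal rate
$3/4$ itself. The main observation is that the Taylor remainder of a Lipschitz
continuous, piecewise smooth coefficient is bounded by a quadratic term plus a
Lipschitz continuous function. Gronwall's inequality then allows us to evaluate
this function along the exact solution, so that neither occupation times nor a
Markov property of the scheme have to be studied.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\in\N$ and a $d$-dimensional Brownian motion $W=(W_1,\dots,W_d)$ on a
filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,1]},\PP)$ with the usual
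conditions. We are concerned with the SDE
\begin{equation}\label{SDE}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\in[0,1],\\
X_0&=x_0,
\end{aligned}
\end{equation}
with $x_0\in\R^d$ and measurable coefficients $\mu\colon\R^d\to\R^d$ and
$\sigma\colon\R^d\to\R^{d\times d}$. For coefficients with bounded, Lipschitz
continuous derivatives, the Milstein scheme with $n$ steps has an $L_p$-error of
order $1/n$. Here $\mu$ may jump along a hypersurface $\Theta$. The coefficient
$\sigma$ is Lipschitz continuous, and it has to be non-degenerate only on
$\Theta$ and only in the normal direction.

Leobacher and Sz\"olgyenyi~\cite{LS17} introduced a transformation that turns
such an equation into one with Lipschitz continuous coefficients, and used it to
construct a method with $L_2$-error rate $1/2$. The Euler--Maruyama scheme itself
has $L_p$-error rate $1/2$ for $d=1$ and finite $\Theta$, see~\cite{MGY20}, and
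rate $1/2-$ (that is, $1/2-\delta$ for every $\delta>0$) in general,
see~\cite{MGRY25} and the earlier work~\cite{LS18}. For $d=1$ and finite $\Theta$,
M\"uller-Gronbach and Yaroslavtseva~\cite{MGY22} reached the rate $3/4$ by
applying a quasi-Milstein scheme to the transformed equation. In general, no
method that evaluates $W$ at $n$ fixed times does better~\cite{Ell24,MGY23}. The
work closest to ours is that of Rauh\"ogger~\cite{R25}, who extended the approach
of~\cite{MGY22} to all dimensions and obtained the rate $3/4-$. For the Milstein
scheme with H\"older continuous drift and elliptic noise, see~\cite{GLL25}.

In this article we give a short proof of both theorems of~\cite{R25} and remove
the loss in their exponents. Thus, under the assumptions of~\cite{R25}, the value
$X_1$ can be approximated with $L_p$-error at most $c/n^{3/4}$ from the
increments and the iterated integrals of $W$ on the uniform grid. For commutative
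$\sigma$ the increments suffice.

The difficulty is that the derivatives of the transformed coefficients jump on
$\Theta$. A Milstein step is therefore a discontinuous function of its starting
point, and the usual argument by stability and consistency, see e.g.~\cite{BIK17},
does not apply directly. In~\cite{MGY22,R25} one estimates instead how long the
scheme and its value at the preceding grid point are separated by $\Theta$.
In~\cite{R25} this takes a local time estimate for the scheme with arbitrary
initial value, a representation of iterated integrals as functionals of the
Brownian path, a Markov property of the scheme and an iteration over $p$-fold time
integrals.

We replace these steps by an elementary inequality. If $f$ is Lipschitz continuous
and sufficiently smooth off $\Theta$, then for $x\notin\Theta$ and $y\in\R^d$,
\[
\|f(y)-f(x)-f'(x)(y-x)\|\le c\,\|y-x\|^2+c\,\bigl(\|y-x\|-d(x,\Theta)\bigr)^+ .
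\]
The left-hand side jumps when $x$ crosses $\Theta$, but the last term is Lipschitz
continuous in $(x,y)$. In this term we may therefore replace the scheme by the
exact solution. The cost is a multiple of the error that we are estimating, and
Gronwall's inequality absorbs it. For the exact solution, one application of
It\^o's formula bounds all moments of the relevant occupation time.

We also treat the transformation from scratch. It is the identity plus a
contraction, and It\^o's formula for it follows by mollification, so the lemmas
and the special It\^o formula that~\cite{R25} takes from~\cite{MGRY25} are not
needed. Apart from textbook analysis and stochastic calculus, the proofs use only
the two classical facts on tubular neighbourhoods stated in
Section~\ref{Appendix}.

Several ingredients are taken from earlier work. Up to the choice of a cut-off
function, the transformation is that of~\cite{LS17}. Its combination with the
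quasi-Milstein scheme and the error decomposition~\eqref{decomp} come
from~\cite{MGY22,R25}, and the fact that it preserves commutativity comes
from~\cite{R25}. Occupation times near $\Theta$ are reduced to a scalar problem
as in~\cite{LS18,MGRY25}. The comparison~\eqref{swap} of a sum with its
compensator is a standard device in the theory of discretized
processes~\cite{JP12}.

Section~\ref{ErrEs} contains the assumptions and the two theorems, which are
proven in Section~\ref{Proofs}. An example follows in Section~\ref{Exmpl}, and
Section~\ref{Appendix} provides the geometric facts.

\section{Error estimates}\label{ErrEs}

We write $\|\cdot\|$ for the Euclidean norm of a vector or a matrix,
$\|\cdot\|_\infty$ for the supremum norm on $[0,1]$, and $\sigma_j$ for the $j$-th
column of $\sigma$. For $\Gamma\subset\R^d$ let $d(x,\Gamma)$ be the distance from
$x$ to $\Gamma$, with $d(x,\emptyset)=\infty$, and let
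$\Gamma^\eps=\{x\in\R^d\colon d(x,\Gamma)<\eps\}$. The reach of $\Gamma$ is the
supremum of all $\eps$ such that each point of $\Gamma^\eps$ has exactly one
nearest point in $\Gamma$. Sets of positive reach are closed. A $C^k$-hypersurface
is an embedded $C^k$-submanifold of $\R^d$ of dimension $d-1$, possibly empty. A
normal vector along it is a continuous field $\nor$ of unit normals.

A function $f$ on an open set $V\subset\R^d$ is intrinsic Lipschitz continuous
with constant $L$ if $\|f(x)-f(y)\|$ is at most $L$ times the length of any curve
in $V$ from $x$ to $y$. By subdividing curves one sees that this holds if and only
if each point of $V$ has a neighbourhood on which $f$ is Lipschitz continuous with
constant $L$.

The assumptions of~\cite{R25} are as follows.
\begin{itemize}
\item[(A)] There are a $C^5$-hypersurface $\Theta$ of positive reach and a normal
vector $\nor$ along $\Theta$ such that
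\begin{itemize}
\item[(i)] $\nor$ has a $C^4$-extension to an open neighbourhood of $\Theta$ whose
partial derivatives up to order $4$ are bounded on $\Theta$,
\item[(ii)] $\inf_{x\in\Theta}\|\nor(x)^\top\sigma(x)\|>0$,
\item[(iii)] an extension as in (i) also exists for the function
\[
\alpha(x)=\lim_{h\downarrow0}
\frac{\mu(x-h\nor(x))-\mu(x+h\nor(x))}{2\|\sigma(x)^\top\nor(x)\|^2},
\quad x\in\Theta,
\]
\item[(iv)] $\mu$ and $\sigma$ are $C^1$ on $\R^d\setminus\Theta$,
\item[(v)] $\mu$ and $\sigma$ are bounded on $\Theta^\eps$ for some $\eps>0$,
\item[(vi)] $\mu,\mu',\sigma_1',\dots,\sigma_d'$ are intrinsic Lipschitz
continuous on $\R^d\setminus\Theta$.
\end{itemize}
\item[(B)] $\sigma$ is Lipschitz continuous on $\R^d$.
\end{itemize}
Under (A) and (B) the SDE~\eqref{SDE} has a unique strong solution $X$,
see~\cite{LS17} and~\cite[Theorem~1]{MGRY25}. This only serves to define $X$; our
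proof applies to any solution.

The transformed equation will satisfy the next two conditions.
\begin{itemize}
\item[(C)] There are $C^2$-hypersurfaces $\Theta$ and $\Delta$ of positive reach
such that
\begin{itemize}
\item[(i)] each $\Gamma\in\{\Theta,\Delta\}$ has a normal vector $\nor$ with
$\inf_{x\in\Gamma}\|\nor(x)^\top\sigma(x)\|>0$,
\item[(ii)] $\mu$ is $C^1$ on $\R^d\setminus\Theta$ and $\sigma$ is $C^1$ on
$\R^d\setminus\Delta$, in both cases with an intrinsic Lipschitz continuous
derivative.
\end{itemize}
\item[(D)] $\mu$ and $\sigma$ are Lipschitz continuous on $\R^d$.
\end{itemize}
Condition (C) is slightly weaker than its counterpart in~\cite{R25}, where the
hypersurfaces are $C^3$ and $\sigma$ is bounded near them.

Under (C), let $\partial\mu$ equal $\mu'$ off $\Theta$ and $0$ on $\Theta$, and
let $\partial\sigma_j$ equal $\sigma_j'$ off $\Delta$ and $0$ on $\Delta$. The
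time-continuous quasi-Milstein scheme $\mil_n$ starts at $\mil_{n,0}=x_0$. For
$k\in\{0,\dots,n-1\}$ and $t\in(k/n,(k+1)/n]$ it is given by
\begin{equation}\label{scheme}
\begin{aligned}
\mil_{n,t}={}&\mil_{n,k/n}+\mu(\mil_{n,k/n})\,(t-k/n)
+\sigma(\mil_{n,k/n})\,(W_t-W_{k/n})\\
&+\sum_{i,j=1}^d(\partial\sigma_j\,\sigma_i)(\mil_{n,k/n})
\int_{k/n}^t(W_{i,s}-W_{i,k/n})\,dW_{j,s}.
\end{aligned}
\end{equation}
Let $J^n(k)=(J^n_{i,j}(k))_{i,j=1}^d$ be the matrix of the integrals
in~\eqref{scheme} for $t=(k+1)/n$.

\begin{Thm}\label{ThmLip}
Let (C) and (D) hold and let $p\in[1,\infty)$. Then there is $c\in(0,\infty)$ such
that for all $n\in\N$,
\[
\bigl(\EE\bigl[\|X-\mil_n\|_\infty^p\bigr]\bigr)^{1/p}\le\frac{c}{n^{3/4}}.
\]
If $\Delta=\emptyset$, the right-hand side can be replaced by $c/n$.
\end{Thm}

The main result concerns discontinuous drift coefficients.

\begin{Thm}\label{ThmMain}
Let (A) and (B) hold. Then there are measurable functions
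$\phi_n\colon(\R^d)^n\times(\R^{d\times d})^n\to\R^d$, $n\in\N$, with the
following property. For each $p\in[1,\infty)$ there is $c\in(0,\infty)$ such that
for all $n\in\N$,
\[
\bigl(\EE\bigl[\|X_1-\phi_n(W_{1/n},\dots,W_1,J^n(0),\dots,J^n(n-1))\|^p
\bigr]\bigr)^{1/p}\le\frac{c}{n^{3/4}}.
\]
If moreover
\begin{equation}\label{comm}
\sigma_j'\,\sigma_i=\sigma_i'\,\sigma_j\quad\text{on }\R^d\setminus\Theta
\text{ for all }i,j\in\{1,\dots,d\},
\end{equation}
then the same bound holds for approximations $\psi_n(W_{1/n},\dots,W_1)$ with
measurable functions $\psi_n\colon(\R^d)^n\to\R^d$ that do not depend on $p$.
\end{Thm}

In~\cite{R25} these statements are proven with the exponents $3/4-\delta$ and
$1-\delta$. For $d=1$ the $J^n(k)$ are functions of the increments of $W$. The
lower bounds of~\cite{Ell24,MGY23} therefore show that the exponent in
Theorem~\ref{ThmMain} cannot be improved in general.

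\section{Proofs}\label{Proofs}

Subsection~\ref{trans} reduces (A) and (B) to (C) and (D). The Taylor estimate is
proven in Subsection~\ref{coeff}, and its last term is estimated along the exact
solution in Subsection~\ref{occ}. The two theorems follow in
Subsections~\ref{pf1} and~\ref{pf2}.

\subsection{Notation}

The letter $c$ denotes finite constants that may change from line to line and do
not depend on $n$ or $t$. We put
\[
\ut=\lfloor nt\rfloor/n,\qquad w_t=W_t-W_{\ut}.
\]
Let a random vector $\xi$ and a number $a>0$ depend on parameters such as $n$, $t$
or $\eps$. We write $\xi=\cO(a)$ if, for every $p\in[1,\infty)$, the ratio
$(\EE[\|\xi\|^p])^{1/p}/a$ is bounded uniformly in the parameters. H\"older's
inequality gives $\cO(a)\cO(b)=\cO(ab)$.

A function is called \emph{regular} on an open set if it is $C^1$ there with a
bounded and intrinsic Lipschitz continuous derivative. Every $C^2$-function with
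bounded first and second derivatives is regular. Intrinsic Lipschitz constants can
be checked locally, so the product rule and the chain rule give the following.
\begin{itemize}
\item[(R)] Sums and compositions of regular functions are regular, and so are
products of bounded regular functions. A function that is regular on each of two
open sets is regular on their union.
\end{itemize}
Finally, fix a $C^\infty$-function $\chi\colon\R\to[0,1]$ that equals $1$ on
$[-1/2,1/2]$ and has compact support in $(-1,1)$.

\subsection{The transformation}\label{trans}

\begin{Prop}\label{PropG}
Let (A) and (B) hold. Then there are a bijection $G\colon\R^d\to\R^d$ with
Lipschitz continuous inverse and coefficients $\mu_G,\sigma_G$ such that
\begin{itemize}
\item[(i)] $\mu_G$ and $\sigma_G$ satisfy (C) and (D) with $\Delta=\Theta$,
\item[(ii)] $Z=G(X)$ satisfies $dZ_t=\mu_G(Z_t)\,dt+\sigma_G(Z_t)\,dW_t$,
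\item[(iii)] if $\sigma$ satisfies~\eqref{comm}, then so does $\sigma_G$.
\end{itemize}
\end{Prop}

\begin{proof}
If $\Theta=\emptyset$, take the identity. Otherwise put $V=\R^d\setminus\Theta$.
By (A)(iv), (A)(vi) and (B), $\mu$ and $\sigma$ are regular on $V$. Let $\pi$ be
the nearest point projection onto $\Theta$ and $r$ the signed distance to
$\Theta$, and take $\eps_0$ and $\rho$ from Lemma~\ref{tube}, with $\eps_0$ so
small that $\mu$ and $\sigma$ are bounded on $\Theta^{\eps_0}$. By (A)(ii) and
(A)(v), $\alpha$ is bounded on $\Theta$. So by Lemma~\ref{tube} and (A)(iii), the
functions $r$ and $a=\alpha\circ\pi$ and their derivatives up to order $4$ are
bounded on $\Theta^{\eps_0}$.

\emph{Step 1: the mapping $G$.}
Let $\theta(u)=u|u|\chi(u)$. For $\eps\in(0,\eps_0)$ put
\[
g=\eps^2\,\theta(r/\eps)\,a\quad\text{on }\Theta^{\eps_0},
\qquad g=0\quad\text{elsewhere}.
\]
Then $g$ vanishes outside $\Theta^\eps$, it is $C^1$ on $\R^d$ with $g=0$ and
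$g'=0$ on $\Theta$, and it is $C^4$ on $V$ with bounded derivatives up to
order~$4$. On $\Theta^{\eps_0}$ we have
$g'=\eps\,\theta'(r/\eps)\,a\,r'+\eps^2\theta(r/\eps)\,a'$, so we can fix $\eps$
such that $\|g'\|\le1/2$ on $\R^d$. Let
\[
G(x)=x+g(x).
\]
By Banach's fixed point theorem $G$ is bijective, and $G^{-1}$ has Lipschitz
constant $2$. Since $G$ fixes every point of $\Theta$, it maps $V$ onto $V$. The
function $(G^{-1})'=(I+g')^{-1}\circ G^{-1}$ is bounded and has a bounded
derivative on $V$. Hence $G^{-1}$ is regular on $V$.

\emph{Step 2: the coefficients.}
Viewing $G''$ as a bilinear map, define
\[
\bar\mu=G'\mu+\frac12\sum_{j=1}^dG''(\sigma_j,\sigma_j)\quad\text{on }V,
\qquad\bar\sigma=G'\sigma\quad\text{on }\R^d.
\]
On $\Theta^{\eps_0}\setminus\Theta$ all factors are bounded and regular. On
$\{d(\cdot,\Theta)>\eps\}$ we have $\bar\mu=\mu$ and $\bar\sigma=\sigma$. By (R),
$\bar\mu$ and $\bar\sigma$ are regular on $V$.

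We show that $\bar\mu$ extends continuously to $\R^d$. Let $y\in\Theta$. The
limits $\mu_\pm(y)=\lim_{h\downarrow0}\mu(y\pm h\nor(y))$ exist, because $\mu'$ is
bounded on $V$. Where $0<\pm r<\eps/2$ we have $g=\pm r^2a$. Since
$r'(y)=\nor(y)^\top$, the form $G''(y\pm h\nor(y))$ tends to
$(v,\tilde v)\mapsto\pm2(\nor(y)^\top v)(\nor(y)^\top\tilde v)\,\alpha(y)$ as
$h\downarrow0$. Hence
\[
\lim_{h\downarrow0}\bar\mu(y\pm h\nor(y))
=\mu_\pm(y)\pm\|\sigma(y)^\top\nor(y)\|^2\alpha(y).
\]
By the definition of $\alpha$ these two limits agree, and we let $\bar\mu(y)$ be
their common value. Let $L$ be a bound for $\|\bar\mu'\|$ on $V$. Moving along
normal segments, we obtain for $x\in\Theta^{\eps_0}$ and $h\in(0,\eps_0)$,
\[
\|\bar\mu(x)-\bar\mu(y)\|\le L|r(x)|+2Lh
+\bigl\|\bar\mu\bigl(\pi(x)+h\nor(\pi(x))\bigr)-\bar\mu\bigl(y+h\nor(y)\bigr)\bigr\|.
\]
Letting $x\to y$ and then $h\downarrow0$ shows that $\bar\mu$ is continuous at $y$.

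Now $\bar\mu$, $\bar\sigma$ and $G'$ are continuous on $\R^d$ and have bounded
derivatives on $V$, so they are Lipschitz continuous by Lemma~\ref{glue}. Therefore
\[
\mu_G=\bar\mu\circ G^{-1},\qquad\sigma_G=\bar\sigma\circ G^{-1}
\]
are Lipschitz continuous on $\R^d$ and regular on $V$. Since $\sigma_G=\sigma$ on
$\Theta$, part (i) follows.

\emph{Step 3: It\^o's formula.}
The process $Y=\rho(X)$ is a continuous semimartingale, so
$\int_0^1 1_{\{Y_t=0\}}\,d\langle Y\rangle_t=0$ by the occupation times
formula~\cite[Chapter~VI, \S1]{RY}. Here
$d\langle Y\rangle_t=\|(\rho'\sigma)(X_t)\|^2dt$, and on $\Theta$ we have $\rho=0$
and $\rho'\sigma=\nor^\top\sigma\neq0$. Thus, almost surely, $X_t\in V$ for almost
all $t$.

Let $G_m$, $m\in\N$, be standard mollifications of $G$. Since $G$ and $G'$ are
Lipschitz continuous, $G_m\to G$ and $G_m'\to G'$ uniformly, and the $G_m''$ are
uniformly bounded. Moreover, $G_m''\to G''$ pointwise on $V$. By dominated
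convergence for Lebesgue and stochastic integrals we may let $m\to\infty$ in
It\^o's formula for $G_m(X)$. This gives
$dG(X_t)=\bar\mu(X_t)\,dt+\bar\sigma(X_t)\,dW_t$, which is (ii).

\emph{Step 4: commutativity.}
Differentiating $(\sigma_G)_j\circ G=G'\sigma_j$ in the direction $\sigma_i$ yields
\[
\bigl((\sigma_G)_j'\,(\sigma_G)_i\bigr)\circ G
=G''(\sigma_i,\sigma_j)+G'\sigma_j'\sigma_i\quad\text{on }V.
\]
Under~\eqref{comm} the right-hand side is symmetric in $i$ and $j$. This proves
(iii).
\end{proof}

\subsection{A Taylor estimate for the coefficients}\label{coeff}

In Subsections~\ref{coeff} to~\ref{pf1} we assume (C) and (D). Then $\mu$ and
$\sigma$ grow at most linearly, and $\partial\mu$ and the $\partial\sigma_j$ are
bounded. For $\Gamma\in\{\Theta,\Delta\}$ put
\[
D_\Gamma(x,y)=\bigl(\|y-x\|-d(x,\Gamma)\bigr)^+,\quad x,y\in\R^d.
\]
We have $D_\emptyset=0$, and the triangle inequality gives
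\begin{equation}\label{DLip}
D_\Gamma(\tilde x,\tilde y)\le D_\Gamma(x,y)+2\|x-\tilde x\|+\|y-\tilde y\|.
\end{equation}

\begin{Lem}\label{Taylor}
Let $(f,\Gamma)$ be one of the pairs
$(\mu,\Theta),(\sigma_1,\Delta),\dots,(\sigma_d,\Delta)$. There is
$c\in(0,\infty)$ such that for all $x,y\in\R^d$,
\[
\|f(y)-f(x)-\partial f(x)(y-x)\|\le c\,\|y-x\|^2+c\,D_\Gamma(x,y).
\]
\end{Lem}

\begin{proof}
The function $T(y)=f(y)-f(x)-\partial f(x)(y-x)$ is Lipschitz continuous with a
constant that does not depend on $x$. Let $z$ be the point of the segment $[x,y]$
with $\|z-x\|=\min(\|y-x\|,d(x,\Gamma))$. Then $\|y-z\|=D_\Gamma(x,y)$, so
\[
\|T(y)\|\le\|T(z)\|+c\,D_\Gamma(x,y).
\]
If $z=x$, then $T(z)=0$. Otherwise the half-open segment $[x,z)$ does not meet
$\Gamma$, and Taylor's formula with (C)(ii) gives
$\|T(z)\|\le c\|z-x\|^2\le c\|y-x\|^2$.
\end{proof}

\subsection{Moment estimates and an occupation time estimate for the solution}
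\label{occ}

The usual moment estimates for SDEs with Lipschitz continuous coefficients state
that $\|X\|_\infty=\cO(1)$, $X_t-X_\ut=\cO(n^{-1/2})$ and
\begin{equation}\label{momX}
\EE\bigl[\|X_t-X_\ut\|^4\,\big|\,\F_\ut\bigr]\le c\,(1+\|X_\ut\|)^4\,n^{-2}.
\end{equation}
The scheme has finite moments by induction over its steps, and
\begin{equation}\label{intrep}
\mil_{n,t}=x_0+\int_0^t\mu(\mil_{n,\us})\,ds+\sum_{j=1}^d\int_0^t
\bigl(\sigma_j(\mil_{n,\us})+(\partial\sigma_j\,\sigma)(\mil_{n,\us})\,w_s\bigr)
\,dW_{j,s}.
\end{equation}
As $w_s$ is independent of $\F_\us$, the $p$-th moments of the integrands are at
most $c(1+\EE[\|\mil_{n,\us}\|^p])$. The Burkholder--Davis--Gundy (BDG) and
Gronwall inequalities thus give $\|\mil_n\|_\infty=\cO(1)$. The iterated integrals
in~\eqref{scheme} are $\cO(1/n)$, and hence
\begin{equation}\label{incr}
\mil_{n,t}-\mil_{n,\ut}=\sigma(\mil_{n,\ut})\,w_t+\cO(1/n)=\cO(n^{-1/2}).
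\end{equation}
This is all we need to know about the scheme. The rest of this subsection
concerns the exact solution.

\begin{Lem}\label{occlem}
Let $\Gamma\in\{\Theta,\Delta\}$ be nonempty, and for $\eps>0$ put
$K_\eps(x)=(1+d(x,\Gamma)/\eps)^{-2}$. Then
\[
\int_0^1K_\eps(X_t)\,dt=\cO(\eps).
\]
\end{Lem}

\begin{proof}
Take $\rho$ from Lemma~\ref{tube}. By (C)(i) and the Lipschitz continuity of
$\sigma$ there are $\eps_1,\kappa>0$ such that $|\rho|=d(\cdot,\Gamma)$ and
$\|\rho'\sigma\|\ge\kappa$ on $\Gamma^{\eps_1}$. The process $Y=\rho(X)$ is a
bounded It\^o process whose drift and diffusion coefficients are bounded by
$c(1+\|X\|_\infty)^2$. Let $F$ be a primitive of $u\mapsto\eps\arctan(u/\eps)$.
Since $|F'|\le2\eps$, It\^o's formula and the BDG inequality give
\[
\frac12\int_0^1F''(Y_t)\,\|(\rho'\sigma)(X_t)\|^2\,dt
=F(Y_1)-F(Y_0)-\int_0^1F'(Y_t)\,dY_t=\cO(\eps).
\]
Now $F''(u)=(1+u^2/\eps^2)^{-1}\ge(1+|u|/\eps)^{-2}$, and $K_\eps\le\eps/\eps_1$
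outside $\Gamma^{\eps_1}$. So
$K_\eps\le\kappa^{-2}F''(\rho)\|\rho'\sigma\|^2+\eps/\eps_1$ on $\R^d$, and the
claim follows.
\end{proof}

\begin{Prop}\label{PropD}
For $\Gamma\in\{\Theta,\Delta\}$ and $q\in\{1,2\}$,
\[
\int_0^1D_\Gamma(X_\ut,X_t)^q\,dt=\cO\bigl(n^{-(q+1)/2}\bigr).
\]
\end{Prop}

\begin{proof}
We may assume $\Gamma\ne\emptyset$. Put $\eps=n^{-1/2}$, $K=K_\eps$ and
$\xi_t=1+\|X_t-X_\ut\|/\eps$, so that $\xi_t=\cO(1)$. We have
$D_\Gamma(X_\ut,X_t)\le\eps\xi_t$, and $D_\Gamma(X_\ut,X_t)>0$ implies
$\xi_t^2K(X_\ut)\ge1$. Therefore
\begin{equation}\label{DK}
D_\Gamma(X_\ut,X_t)^q\le\eps^q\,\xi_t^4K(X_\ut).
\end{equation}

Write $\EE_\ut$ for the conditional expectation given $\F_\ut$. By~\eqref{momX},
$\EE_\ut[\xi_t^4]\le M^4$ with $M=c(1+\|X\|_\infty)=\cO(1)$. Jensen's inequality
then gives $\EE_\ut[\xi_t^{-2}]\ge M^{-2}$, and the triangle inequality gives
$K(X_t)\ge\xi_t^{-2}K(X_\ut)$. Hence
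\begin{equation}\label{cond}
\EE_\ut\bigl[\xi_t^4K(X_\ut)\bigr]\le M^4K(X_\ut)\le M^6\,\EE_\ut[K(X_t)].
\end{equation}

Every progressively measurable process $\zeta$ with $\zeta_t=\cO(1)$ satisfies
\begin{equation}\label{swap}
\int_0^1\bigl(\zeta_t-\EE_\ut[\zeta_t]\bigr)\,dt=\cO(\eps).
\end{equation}
Indeed, the integrals over the $n$ grid intervals are martingale differences of
size $\cO(1/n)$, so their sum is $\cO(n^{-1/2})$ by Burkholder's inequality. We
integrate~\eqref{cond}, apply~\eqref{swap} on both sides and use
Lemma~\ref{occlem} to obtain
\[
\int_0^1\xi_t^4K(X_\ut)\,dt
\le\cO(\eps)+M^6\Bigl(\int_0^1K(X_t)\,dt+\cO(\eps)\Bigr)=\cO(\eps).
\]
Together with~\eqref{DK} this proves the proposition.
\end{proof}

\begin{Rem}
For the rates $3/4-$ and $1-$ of~\cite{R25}, even this conditioning is
unnecessary. Let $\delta\in(0,1/2)$, $\eps=n^{\delta-1/2}$, $m=1/(2\delta)$ and
$h_t=\|X_t-X_\ut\|$. If $D_\Gamma(X_\ut,X_t)>0$, then $d(X_t,\Gamma)\le2h_t$.
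Distinguishing the cases $h_t\le\eps$ and $h_t>\eps$, we get
\[
D_\Gamma(X_\ut,X_t)^q\le9\eps^qK_\eps(X_t)+h_t^q(h_t/\eps)^m.
\]
By Lemma~\ref{occlem} the integral of the right-hand side is $\cO(\eps^{q+1})$.
\end{Rem}

\subsection{Proof of Theorem~\ref{ThmLip}}\label{pf1}

It suffices to consider $p\ge2$. Put $S_t=\sup_{s\le t}\|X_s-\mil_{n,s}\|$. For
$(f,\Gamma)$ as in Lemma~\ref{Taylor} let
\[
e^f_t=f(X_t)-f(\mil_{n,\ut})-(\partial f\,\sigma)(\mil_{n,\ut})\,w_t,
\]
and let $H_t=(\partial\mu\,\sigma)(\mil_{n,\ut})$. By~\eqref{intrep},
\begin{equation}\label{decomp}
X_t-\mil_{n,t}=\int_0^te^\mu_s\,ds+\sum_{j=1}^d\int_0^te^{\sigma_j}_s\,dW_{j,s}+U_t,
\qquad U_t=\int_0^tH_sw_s\,ds.
\end{equation}

Put $\tau_t=\ut+1/n-t\in(0,1/n]$. Integration by parts on each grid interval gives
\[
U_t=\int_0^t\tau_sH_s\,dW_s-\tau_tH_tw_t.
\]
Both $\|H\|_\infty$ and $\|w\|_\infty\le2\|W\|_\infty$ are $\cO(1)$, so
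$\|U\|_\infty=\cO(1/n)$ by the BDG inequality.

Next we add and subtract $f(\mil_{n,t})$ in $e^f_t$. Using~\eqref{incr} and
Lemma~\ref{Taylor}, and then~\eqref{DLip}, we obtain
\begin{align*}
\|e^f_t\|&\le c\,\|X_t-\mil_{n,t}\|+c\,D_\Gamma(\mil_{n,\ut},\mil_{n,t})+\cO(1/n)\\
&\le c\,S_t+c\,D_\Gamma(X_\ut,X_t)+\cO(1/n).
\end{align*}
The second inequality is the passage from the scheme to the exact solution. The
H\"older and BDG inequalities, applied to~\eqref{decomp}, now yield
\begin{align*}
\EE[S_t^p]\le{}&c\int_0^t\EE[S_s^p]\,ds+\frac{c}{n^p}
+c\,\EE\Bigl[\Bigl(\int_0^1D_\Theta(X_\us,X_s)\,ds\Bigr)^p\Bigr]\\
&+c\,\EE\Bigl[\Bigl(\int_0^1D_\Delta(X_\us,X_s)^2\,ds\Bigr)^{p/2}\Bigr].
\end{align*}
By Proposition~\ref{PropD}, the third term is at most $c/n^p$ and the fourth is at
most $c/n^{3p/4}$. The fourth term vanishes if $\Delta=\emptyset$. Since
$\EE[S_1^p]<\infty$, Gronwall's inequality gives both assertions.\qed

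\subsection{Proof of Theorem~\ref{ThmMain}}\label{pf2}

Take $G$, $\mu_G$, $\sigma_G$ and $Z$ from Proposition~\ref{PropG}. Let
$\widehat Z_n$ be the scheme~\eqref{scheme} with coefficients $\mu_G,\sigma_G$ and
initial value $G(x_0)$. By the Lipschitz continuity of $G^{-1}$ and
Theorem~\ref{ThmLip},
\[
\|X-G^{-1}(\widehat Z_n)\|_\infty\le c\,\|Z-\widehat Z_n\|_\infty=\cO(n^{-3/4}).
\]
By~\eqref{scheme}, $G^{-1}(\widehat Z_{n,1})$ is a measurable function $\phi_n$ of
$W_{1/n},\dots,W_1$ and $J^n(0),\dots,J^n(n-1)$. This proves the first assertion.

Assume~\eqref{comm}. Then $\partial(\sigma_G)_j\,(\sigma_G)_i$ is symmetric in $i$
and $j$: off $\Theta$ this is Proposition~\ref{PropG}(iii), and on $\Theta$ the
function vanishes. So $J^n(k)$ enters $\widehat Z_{n,1}$ only through the sums
\[
J^n_{i,j}(k)+J^n_{j,i}(k)
=(W_{i,(k+1)/n}-W_{i,k/n})(W_{j,(k+1)/n}-W_{j,k/n})-\tfrac1n1_{\{i=j\}}.
\]
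Hence $G^{-1}(\widehat Z_{n,1})$ is a measurable function $\psi_n$ of
$W_{1/n},\dots,W_1$.\qed

\section{An example}\label{Exmpl}

The equation simulated in~\cite[Section~5]{R25} has $d=2$ and
$\sigma_1(x)=\sigma_2(x)=x$. Its drift equals $-(1,1)^\top$ for $\|x\|<2$ and
$(1,1)^\top$ for $\|x\|\ge2$. Let $\Theta$ be the circle $\{\|x\|=2\}$ and
$\nor(x)=x/2$. On $\Theta$ we have $\nor^\top\sigma=(2,2)$ and
$\alpha=-(1,1)^\top/8$, so (A), (B) and~\eqref{comm} hold. By
Theorem~\ref{ThmMain}, the values $W_{1/n},\dots,W_1$ determine $X_1$ up to an
$L_p$-error of at most $c/n^{3/4}$, although $\sigma$ is singular everywhere. It
is conjectured in~\cite{R25} that under (A) and (B) the scheme~\eqref{scheme} has
rate $3/4-$ even without the transformation. We do not address that question.

\section{Appendix: facts on hypersurfaces}\label{Appendix}

Let $k\ge2$, let $\Gamma\neq\emptyset$ be a $C^k$-hypersurface with normal vector
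$\nor$, and let $0<R<\reach(\Gamma)$. Write $\pi\colon\Gamma^R\to\Gamma$ for the
nearest point projection. We use two classical facts, see~\cite[Section~4]{Fed59}
and~\cite[Sections~2 and~3]{LSt21}. Both are trivial for $d=1$.
\begin{itemize}
\item[(F1)] The mapping $\pi$ is $C^{k-1}$, the vector $x-\pi(x)$ is a multiple of
$\nor(\pi(x))$, and $\pi(y+h\nor(y))=y$ for $y\in\Gamma$ and $|h|<R$.
\item[(F2)] The mapping $\nor$ is $C^{k-1}$, and its derivative along $\Gamma$ has
operator norm at most $1/R$. In other words, the principal curvatures are at most
$1/R$ in modulus.
\end{itemize}
Put $\nu=\nor\circ\pi$. The signed distance $r(x)=\nu(x)^\top(x-\pi(x))$ satisfies
$x=\pi(x)+r(x)\nu(x)$ and $|r(x)|=d(x,\Gamma)$ on $\Gamma^R$. The following two
lemmas are known in similar forms, see~\cite{LSt21,LSt22,LS17,MGRY25}. We include
their proofs.

\begin{Lem}\label{tube}
We have $r'=\nu^\top$, and the following hold for all sufficiently small
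$\eps_0\in(0,R)$.
\begin{itemize}
\item[(i)] There is a bounded $C^2$-function $\rho\colon\R^d\to\R$ with bounded
first and second derivatives such that $\rho=r$ on $\Gamma^{\eps_0}$.
\item[(ii)] If $k=5$ and $\nor$ satisfies (A)(i), then the derivatives of $\pi$
and $r$ of orders $1$ to $4$ are bounded on $\Gamma^{\eps_0}$.
\end{itemize}
\end{Lem}

\begin{proof}
Differentiating $x=\pi+r\nu$ gives $I=\pi'+\nu r'+r\nu'$. We have
$\nu^\top\pi'=0$ because $\pi$ takes values in $\Gamma$, and $\nu^\top\nu'=0$
because $\|\nu\|=1$. Hence $r'=\nu^\top$ and
\[
\pi'+r\,(\nor'\circ\pi)\,\pi'=I-\nu\nu^\top .
\]
By (F2), the operator norms of $\pi'$ and $\nu'$ on $\Gamma^{R/2}$ are therefore
at most $2$ and $2/R$. So $r'$ and $r''$ are bounded there. For $\eps_0\le R/4$
the function $\rho=r\,\chi(r/(2\eps_0))$, extended by zero, satisfies (i).

In (ii) we may read $\nor'$ as the Jacobian matrix of the extension of $\nor$. For
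small $\eps_0$ we have $\|r\,(\nor'\circ\pi)\|\le1/2$ on $\Gamma^{\eps_0}$, and
then
\[
\pi'=\bigl(I+r\,(\nor'\circ\pi)\bigr)^{-1}(I-\nu\nu^\top).
\]
Suppose that the derivatives of $\pi$ of orders $1$ to $\ell$ are bounded on
$\Gamma^{\eps_0}$, where $1\le\ell\le3$. By (A)(i) and $r'=\nu^\top$, the same is
true for the bounded functions $\nu$, $\nor'\circ\pi$ and $r$. By the last formula
it is then true for $\pi'$. Induction gives the claim for $\pi$, and hence for $r$.
\end{proof}

\begin{Lem}\label{glue}
Let $f\colon\R^d\to\R^m$ be continuous, and assume that $f$ is $C^1$ on
$\R^d\setminus\Gamma$ with $\|f'\|\le L$. Then $f$ is Lipschitz continuous with
constant $L$.
\end{Lem}

\begin{proof}
If a line meets $\Gamma$ in a locally finite set, then $f$ has Lipschitz constant
$L$ on this line by the mean value inequality and continuity. This settles the
case $d=1$. For $d\ge2$ fix $v\ne0$ and apply Sard's theorem to the orthogonal
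projection $\Gamma\to v^\perp$. It shows that for almost all $z\in v^\perp$ the
line $z+\R v$ is nowhere tangent to $\Gamma$. Its intersection with $\Gamma$ is
then closed and discrete, hence locally finite. By continuity, $f$ has Lipschitz
constant $L$ on every line with direction $v$, and $v$ was arbitrary.
\end{proof}

\end{document}
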